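\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\KK}{KK}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\cs}{\mathrm{C}^\ast}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\orho}{\overline{\rho}}

\title[A local construction of the induction functor]{A local construction of the induction functor of an \'etale groupoid correspondence}
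\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short direct proof of Miller's theorem that an \'etale correspondence $\Omega \colon G \to H$ induces a functor $\KK^H \to \KK^G$. Over each slice of $\Omega$ an induced module is a copy of part of the original module. We specify the induced Fredholm operator by asking that it be a compact perturbation of the original operator in every such copy. The same description yields the crossed product by $\Omega$ and its naturality in $\KK^H$.
\end{abstract}

\maketitle

\section{Introduction}

The K-theory of an \'etale groupoid $\cs$-algebra is often computed by passing to another groupoid, through a Morita equivalence, an open inclusion or an action on a space. \'Etale correspondences \cite{AKM22} treat these passages uniformly. Miller \cite{Miller23} showed that they act on Le Gall's equivariant Kasparov categories \cite{LeGall99}. His construction has since been used to compare K-theory with groupoid homology \cite{Miller24, LiMiller26} and in the going-down principle for the Baum--Connes conjecture \cite{Mao26}. We give simpler proofs of the three main results of \cite{Miller23}, under the same hypotheses. The first is the following.

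\begin{thmx}[Theorem \ref{functor}]\label{A}
For every second countable Hausdorff \'etale correspondence $\Omega \colon G \to H$, induction of $\cs$-algebras extends to an additive functor
\[ \Ind_\Omega \colon \KK^H \to \KK^G. \]
\end{thmx}

Miller averages a Fredholm operator against a cutoff function, and verifies Kasparov's conditions by proving that various sections of operator bundles are continuous. This calls for a strict topology on bundles of adjointable operators, descriptions of the compact and the adjointable operators on an induced module, and a continuity criterion for maps into induced bundles. The known alternatives quote a structure theorem for equivariant KK-theory. For subgroupoids, B\"onicke \cite{Boenicke20} uses Le Gall's pullback along generalised morphisms \cite[Section 7]{LeGall99}, while B\"onicke and Proietti \cite[Remark 2.1]{BoePro} point to the universal property of $\KK^H$ \cite[Proposition A.4]{ProYam22}. Miller observes that Oyono-Oyono's decomposition theorem \cite[Th\'eor\`eme A.2.2]{Lafforgue07} can replace his treatment of products. These routes are brief because the work on Fredholm operators is done inside the quoted theorem. Our proof uses none of these tools. The only theorem of KK-theory that it needs is the one that makes $\KK^G$ a category.

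The idea is to read almost invariance as a gluing condition. Each slice $U \subseteq \Omega$ gives a chart, which identifies part of $\Ind_\Omega E$ with part of $E$. Changes of chart are given by bisections of $H$, so the copies of a Fredholm operator $T$ in different charts agree up to compact perturbation. They therefore glue to an operator $S$, unique up to compact perturbation, which we call a lift of $T$. The Fredholm and connection conditions for $S$ are those for $T$, read in a chart. Almost invariance of $S$ holds because $G$ permutes the charts. The positivity condition for a Kasparov product is linear in the first operator and so survives the gluing. Homotopy invariance is then a consequence of the result on products.

The charts also simplify the two theorems on crossed products.

\begin{thmx}[Theorem \ref{crossed}]\label{B}
Let $\Omega \colon G \to H$ be a Hausdorff \'etale correspondence. Every $H$-equivariant $\cs$-correspondence $E \colon B \to C$ has a crossed product
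\[ \Omega \ltimes E \colon G \ltimes \Ind_\Omega B \to H \ltimes C, \]
which is a $\cs$-correspondence and is proper if $E$ is.
\end{thmx}

\begin{thmx}[Theorem \ref{natural}]\label{C}
If $\Omega$ is also second countable, the classes $[\Omega \ltimes B, 0]$ are natural in $B \in \KK^H$. In particular they give a natural transformation
\[ \alpha_\Omega \colon K_*(G \ltimes \Ind_\Omega -) \Rightarrow K_*(H \ltimes -) \]
of functors $\KK^H \to \Ab_*$.
\end{thmx}

Here positivity of the inner product comes from an exact sum of squares, with no approximation. The connection condition behind Theorem \ref{C}, which takes a long computation in \cite{Miller23}, comes down to the single identity \eqref{connection identity}.

The statements, the induced modules, the formulas for $\Omega \ltimes E$ and the isomorphisms of Lemma \ref{two products} are Miller's. So is the plan of proving Theorem \ref{C} with a connection, and he too uses slices as a technical device. Averaging Fredholm operators goes back to Kasparov \cite{Kasparov88} and, for groupoids, to Le Gall. For actions and cycles described through bisections, see Quigg and Sieben \cite{QuiSie99} and Burgstaller \cite{Burgstaller12}. Our sum of squares adapts the argument for trivial coefficients in \cite[Section 7]{AKM22}. What we add is the local characterisation of the induced operator and the proofs that it makes possible. The functor we obtain is Miller's (Remark \ref{comparison}), and we do not revisit his further results on composition of correspondences.

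Section \ref{prelim} fixes notation and Section \ref{modules} introduces the charts. Theorem \ref{A} is proved in Section \ref{functor section}, and Theorems \ref{B} and \ref{C} in Section \ref{crossed section}.

\section{Preliminaries}\label{prelim}

\subsection{\'Etale correspondences}

All groupoids are \'etale, locally compact and Hausdorff, and all bisections are open. We fix a Hausdorff \'etale correspondence $\Omega \colon G \to H$. Thus $\Omega$ is a Hausdorff space with commuting actions of $G$ on the left and $H$ on the right, with anchor maps $\rho \colon \Omega \to G^0$ and $\sigma \colon \Omega \to H^0$, such that $\sigma$ is a local homeomorphism and $H$ acts freely and properly. It is \emph{second countable} if $G$, $H$ and $\Omega$ are.

The orbit space $Z = \Omega/H$ is locally compact Hausdorff and the quotient map $q \colon \Omega \to Z$ is a local homeomorphism \cite[Section 2]{AKM22}. Let $\orho \colon Z \to G^0$ be the map induced by $\rho$. A \emph{slice} is an open set $U \subseteq \Omega$ on which $q$ and $\sigma$ are injective. Slices form a base for the topology. As the action is free and proper, the element $h$ depends continuously on the pair $(\omega, \omega h)$. So each slice gives a homeomorphism
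\begin{equation}\label{trivialisation}
q^{-1}(q(U)) = UH \longrightarrow r^{-1}(\sigma(U)) \subseteq H, \qquad uh \mapsto h.
\end{equation}

\subsection{Hilbert modules over $C_0(X)$-algebras}

A Hilbert module $E$ over a $C_0(X)$-algebra is the space of $C_0$-sections of an upper semicontinuous bundle $\E$ with fibres $E_x$. The algebraic operations, tensor products and adjointable operators act fibrewise; see \cite[Appendix C]{Williams07} and \cite[Sections 3 and 4]{Boenicke20}. For open $V \subseteq X$, the \emph{part over $V$} is
\[ E_V = \overline{C_0(V)E} = \Gamma_0(V,\E), \]
and we use the same notation for algebras. Given an open cover of $X$, a partition of unity splits each compactly supported element into finitely many pieces, each compactly supported in a member of the cover. We use without further comment that such pieces span a dense subspace of $E$.

We write $R \equiv R'$ if $R - R'$ is compact, and $R \gtrsim 0$ if $R$ is positive modulo compact operators. An operator is \emph{supported in $V$} if it lies in $\overline{C_0(V)\cL(E,F)}$. The following lemma allows us to regard such an operator as acting on either $E$ or $E_V$.

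\begin{lem}\label{support}
Restriction is an isometric bijection from the operators $E \to F$ supported in $V$ onto the operators $E_V \to F_V$ supported in $V$. It respects products and adjoints, and it preserves and reflects the relations $R \equiv 0$ and $R \gtrsim 0$.
\end{lem}
\begin{proof}
Let $(f_\lambda)$ be an approximate unit of $C_0(V)$. If $R$ is supported in $V$ then $Rf_\lambda \to R$ in norm, so restriction is isometric. It is onto because, for $f \in C_0(V)$ and $R \in \cL(E_V,F_V)$, the operator $fR$ has the adjointable extension $e \mapsto R(fe)$. Since $f_\lambda^2 \Theta_{y,x} = \Theta_{f_\lambda y, f_\lambda x}$, on both sides the compact operators supported in $V$ form the closed span of the $\Theta_{y,x}$ with $x \in E_V$ and $y \in F_V$. For $E = F$ we thus get an isomorphism between $\cs$-subalgebras of the two Calkin algebras, which gives the claim on positivity.
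\end{proof}

\subsection{Groupoid actions}

An action of $G$ on a $C_0(G^0)$-algebra or on a Hilbert module $E$ is a continuous action on the bundle, by isometric isomorphisms $E_{s(g)} \to E_{r(g)}$ that respect the operations. A bisection $W$ then gives an isomorphism
\[ \alpha_W \colon E_{s(W)} \to E_{r(W)}, \qquad (\alpha_W e)_{r(g)} = g \cdot e_{s(g)} \quad (g \in W). \]
Conversely, suppose given such isomorphisms $\alpha_W$ which intertwine the actions of $C_0(s(W)) \cong C_0(r(W))$, are compatible with restriction and multiplication of bisections, and satisfy $\alpha_{G^0} = 1$. Then the map that $\alpha_W$ induces on the fibre at $s(g)$ depends only on $g$. These maps form an action, which is continuous because over each bisection it takes continuous sections to continuous sections.

A \emph{correspondence} $E \colon A \to B$ is a Hilbert $B$-module with a non-degenerate representation of $A$, and we write $a$ also for the operator by which $a \in A$ acts. It is \emph{proper} if these operators are compact. It is \emph{equivariant} if $G$ acts on $A$, $B$ and $E$ and the representation is $C_0(G^0)$-linear and equivariant. Cohen factorisation then gives $E_V = A_V E_V = E_V B_V$.

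\subsection{Equivariant KK-theory}

Here $G$ is second countable and algebras are separable. For operators on a correspondence $E \colon A \to B$ we write $R \sim R'$, and speak of a \emph{compact perturbation}, if $aR \equiv aR'$ and $Ra \equiv R'a$ for all $a \in A$. This relation is preserved by adjoints. We say that $R \sim R'$ \emph{over $V$} if it holds on $E_V \colon A_V \to B_V$. By Lemma \ref{support}, $R \sim R'$ as soon as this holds over each member of an open cover.

A \emph{cycle} $(E,T)$ is a countably generated graded equivariant correspondence $E \colon A \to B$ with an odd operator $T \in \cL(E)$ such that
\begin{equation}\label{fredholm}
[T,a] \equiv 0, \qquad aT \equiv aT^*, \qquad aT^*T \equiv a \qquad (a \in A),
\end{equation}
and such that $T$ is \emph{almost invariant}. The latter means that $a(\alpha^{-1}(r^*T)\alpha - s^*T)$ is compact for all $a \in s^*A$, where $\alpha \colon s^*E \to r^*E$ is the action. The part of $s^*E$ over a bisection $W$ is $E_{s(W)}$, and bisections cover $G$. So, given \eqref{fredholm}, almost invariance is equivalent to
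\begin{equation}\label{invariance}
\alpha_W^{-1} T \alpha_W \sim T \text{ over } s(W), \qquad \text{for every bisection } W.
\end{equation}
A \emph{homotopy} is a cycle from $A$ to $C([0,1],B)$, and $\KK^G(A,B)$ is the group of homotopy classes of cycles. Two cycles on the same correspondence whose operators are compact perturbations are homotopic along a straight line.

Let $(E_1,T_1)$ be a cycle from $A$ to $B$ and $(E_2,T_2)$ a cycle from $B$ to $C$. Put $\theta_\xi(\eta) = \xi \otimes \eta$. A cycle $(E_1 \otimes_B E_2, T)$ is a \emph{Kasparov product} of the two if
\begin{gather}
\theta_\xi T_2 \equiv (-1)^{\deg \xi}\, T \theta_\xi, \qquad \theta_\xi T_2^* \equiv (-1)^{\deg \xi}\, T^* \theta_\xi, \label{connection} \\
a\,[T_1 \otimes 1, T]\,a^* \gtrsim 0 \label{positivity}
\end{gather}
for all homogeneous $\xi \in E_1$ and all $a \in A$, where the commutator is graded. For instance, if $E_2$ is proper and trivially graded, then $(E_1 \otimes_B E_2, T_1 \otimes 1)$ is a Kasparov product of $(E_1,T_1)$ and $(E_2,0)$.

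\begin{thm}[Le Gall {\cite[Section 6]{LeGall99}}]
Kasparov products exist, and their class depends only on the classes of the two factors. They are the composition of an additive category $\KK^G$, in which the identity of $B$ is $[B,0]$.
\end{thm}

\section{Induced modules and their charts}\label{modules}

\begin{defn}[Induced module]
Let $E$ be an $H$-$\cs$-algebra or an $H$-Hilbert module. Then $\Ind E = \Ind_\Omega E$ is the Banach space of bounded continuous sections $\xi \colon \Omega \to \sigma^*\E$ such that $\xi(\omega h) = h^{-1} \cdot \xi(\omega)$ and $\lVert \xi(\cdot) \rVert$ vanishes at infinity on $Z$.
\end{defn}

With pointwise operations, $\Ind B$ is a $C_0(Z)$-algebra, and a Hilbert $B$-module $E$ gives a Hilbert $\Ind B$-module $\Ind E$. For open $V \subseteq Z$, the part $(\Ind E)_V$ consists of the continuous equivariant sections on $q^{-1}(V)$ whose norm vanishes at infinity on $V$, extended by zero. Indeed, these are the uniform limits of the sections supported over compact subsets of $V$. Through $\orho$ we also regard $\Ind B$ as a $C_0(G^0)$-algebra. The part over an open set $Y \subseteq G^0$ is then the part over $\orho^{\,-1}(Y)$.

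\begin{lem}[Charts]\label{charts}
Let $U$ be a slice.
\begin{enumerate}
\item There is an isometric isomorphism, respecting all pointwise operations,
\[ \kappa_U \colon (\Ind E)_{q(U)} \to E_{\sigma(U)}, \qquad (\kappa_U \xi)_{\sigma(u)} = \xi(u) \quad (u \in U). \]
\item If $U'$ is a slice with $q(U') = q(U)$, then $\kappa_U = \alpha_W \kappa_{U'}$ for a bisection $W \subseteq H$ with $s(W) = \sigma(U')$ and $r(W) = \sigma(U)$.
\item The groupoid $G$ acts on $\Ind E$ by $(\alpha_W \xi)(g\omega) = \xi(\omega)$, for $g$ in a bisection $W \subseteq G$. If $\rho(U) \subseteq s(W)$, then $WU$ is a slice and $\kappa_{WU}\alpha_W = \kappa_U$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The inverse sends $e$ to the section $uh \mapsto h^{-1} \cdot e_{\sigma(u)}$, which is continuous on $UH$ by \eqref{trivialisation}.

(2) Let $W$ be the image of $U'$ under \eqref{trivialisation}. It is open, and each $h \in W$ satisfies $uh = u'$ for some $u \in U$ and $u' \in U'$. Either of $r(h) = \sigma(u)$ and $s(h) = \sigma(u')$ determines $u$, $u'$ and $h$, so $W$ is a bisection. The formula restates $\xi(u) = h \cdot \xi(u')$.

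(3) The bisection $W$ acts as an $H$-equivariant homeomorphism $\rho^{-1}(s(W)) \to \rho^{-1}(r(W))$ that preserves $\sigma$. It therefore carries slices to slices and defines an isomorphism $\alpha_W \colon (\Ind E)_{s(W)} \to (\Ind E)_{r(W)}$ with $\kappa_{WU}\alpha_W = \kappa_U$. These isomorphisms inherit from the action on $\Omega$ the compatibilities required of an action.
\end{proof}

For $R \in \cL(E)$, we write $R^U = \kappa_U^{-1} R \kappa_U$ for the copy of $R$ on $(\Ind E)_{q(U)}$. Explicitly,
\begin{equation}\label{copy}
(R^U \xi)(uh) = h^{-1} \cdot R_{\sigma(u)}\bigl(h \cdot \xi(uh)\bigr).
\end{equation}
By Lemma \ref{support}, the chart identifies operators on $\Ind E$ supported in $q(U)$ with operators on $E$ supported in $\sigma(U)$, and it respects $\equiv$ and $\gtrsim$.

\begin{lem}[Induced correspondences]\label{tensor}
If $E \colon A \to B$ is an $H$-equivariant correspondence, then $\Ind E \colon \Ind A \to \Ind B$ is a $G$-equivariant correspondence. Induction preserves properness, gradings and direct sums, and it preserves separability if $\Omega$ is second countable. The pointwise tensor product is an isomorphism
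\[ \Ind E_1 \otimes_{\Ind B} \Ind E_2 \cong \Ind(E_1 \otimes_B E_2) \]
of $G$-equivariant correspondences.
\end{lem}
\begin{proof}
The left action is pointwise, so it is adjointable and equivariant. Gradings and direct sums are pointwise too. Non-degeneracy, properness and separability hold in each chart, and the parts over any cover by slices span a dense subspace. In the second countable case we may take this cover countable.

In a chart the pointwise tensor product is $(e_1,e_2) \mapsto e_1 \otimes e_2$, so it produces continuous sections. It preserves inner products, the module structures and the $G$-actions. It is onto because $(E_1 \otimes_B E_2)_{\sigma(U)}$ is densely spanned by tensors of elements of $(E_1)_{\sigma(U)}$ and $(E_2)_{\sigma(U)}$.
\end{proof}

\section{The induction functor}\label{functor section}

In this section $\Omega$ is second countable and $(E,T)$ is an $H$-equivariant cycle from $A$ to $B$.

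\begin{defn}[Lift]
A \emph{lift} of $T$ is an odd operator $S \in \cL(\Ind E)$ such that $S \sim T^U$ over $q(U)$ for every slice $U$.
\end{defn}

Any two lifts of $T$ are compact perturbations of each other, since this is so over each $q(U)$. To construct one, choose slices $U_i$ and a locally finite partition of unity $(\chi_i)$ on $Z$ with $\chi_i \in C_c(q(U_i))$.

\begin{prop}[Existence of lifts]\label{existence}
The following formula defines a lift of $T$:
\begin{equation}\label{patch}
S = \sum_i \chi_i T^{U_i}.
\end{equation}
\end{prop}
\begin{proof}
For compactly supported $\xi$ the sum $S\xi$ is finite, and $\lVert S\xi \rVert \leq \lVert T \rVert \lVert \xi \rVert$ by \eqref{copy}. So $S$ extends to $\Ind E$, with adjoint $\sum_i \chi_i (T^*)^{U_i}$.

For any two slices we have $T^U \sim T^{U'}$ over $q(U) \cap q(U')$. Indeed, after shrinking them we may assume $q(U) = q(U')$. By Lemma \ref{charts}(2), the claim read in the chart $\kappa_{U'}$ is then $\alpha_W^{-1} T \alpha_W \sim T$, which is \eqref{invariance}. Hence for $a \in \Ind A$ compactly supported in $q(U)$,
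\[ a(S - T^U) = \sum_i \chi_i a\,(T^{U_i} - T^U) \]
is a finite sum of compact operators. The same goes for $(S - T^U)a$.
\end{proof}

\begin{prop}[Lifts are Fredholm]\label{cycle}
If $S$ is a lift of $T$, then $(\Ind E, S)$ is a $G$-equivariant cycle.
\end{prop}
\begin{proof}
It suffices to check \eqref{fredholm} for $a \in (\Ind A)_{q(U)}$. The copy $T^U$ satisfies \eqref{fredholm} for these $a$, so
\begin{gather*}
[S,a] \equiv [T^U,a] \equiv 0, \qquad a(S - S^*) \equiv a(T^U - (T^U)^*) \equiv 0, \\
aS^*S \equiv a(T^U)^* S \equiv (T^U)^* aS \equiv (T^U)^* a T^U \equiv a(T^U)^* T^U \equiv a.
\end{gather*}
Let $W \subseteq G$ be a bisection and $U \subseteq \rho^{-1}(s(W))$ a slice. By Lemma \ref{charts}(3),
\[ \alpha_W^{-1} S \alpha_W \sim \alpha_W^{-1} T^{WU} \alpha_W = T^U \sim S \qquad \text{over } q(U). \]
These sets $q(U)$ cover $\orho^{\,-1}(s(W))$, so $S$ satisfies \eqref{invariance}.
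\end{proof}

\begin{prop}[Lifts of products]\label{product}
Let $(E,T)$ be a Kasparov product of $(E_1,T_1)$ and $(E_2,T_2)$, and let $S$, $S_1$ and $S_2$ be the lifts given by \eqref{patch}. Then $(\Ind E,S)$ is a Kasparov product of $(\Ind E_1,S_1)$ and $(\Ind E_2,S_2)$.
\end{prop}
\begin{proof}
Let $B$ be the middle algebra, and identify the modules by Lemma \ref{tensor}. It suffices to check \eqref{connection} for homogeneous $\xi \in (\Ind E_1)_{q(U)}$. Factor $\xi = a\xi'b$ with all factors over $q(U)$, so that $\theta_\xi = a\theta_{\xi'}b$. The factors $b$ and $a$ allow us to exchange lifts and copies:
\[ \theta_\xi S_2 \equiv \theta_\xi T_2^U \equiv (-1)^{\deg\xi}\, T^U \theta_\xi \equiv (-1)^{\deg\xi}\, S\theta_\xi. \]
The middle step is \eqref{connection} for $\kappa_U\xi \in E_1$. The same chain applies to the adjoints.

It suffices to check \eqref{positivity} for compactly supported $a \in \Ind A$. Put $a_i = \chi_i^{1/2} a$; only finitely many of these are non-zero. Since $C_0(Z)$ acts centrally,
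\[ a\,[S_1 \otimes 1, S]\,a^* = \sum_i a_i\,[T_1^{U_i} \otimes 1, S]\,a_i^* \equiv \sum_i a_i\,[T_1^{U_i} \otimes 1, T^{U_i}]\,a_i^* \gtrsim 0. \]
For the second step, note that in both terms of the $i$th commutator $S$ stands next to $a_i$ or $a_i^*$. The last step is \eqref{positivity} for each $\kappa_{U_i}a_i \in A$.
\end{proof}

\begin{thm}[The induction functor]\label{functor}
Let $\Omega \colon G \to H$ be a second countable Hausdorff \'etale correspondence. The assignments $A \mapsto \Ind A$ and $[E,T] \mapsto [\Ind E, S]$, where $S$ is any lift of $T$, define an additive functor $\Ind_\Omega \colon \KK^H \to \KK^G$.
\end{thm}
\begin{proof}
By Propositions \ref{existence} and \ref{cycle}, each cycle has a class $I(E,T) = [\Ind E,S]$. It does not depend on the lift, and unitarily equivalent cycles have the same class. A direct sum of lifts is a lift, and $0$ is a lift of $0$. So $I$ is additive and sends $(B,0)$ to the identity. By Proposition \ref{product} it sends Kasparov products to compositions.

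It remains to see that $I$ is homotopy invariant. Let $(F,T)$ be a cycle from $A$ to $C([0,1],B)$. Its evaluation $(F_t,T_t)$ is a Kasparov product of $(F,T)$ with the cycle $(B,0)$ defined by $\ev_t$. Hence
\[ I(F_t,T_t) = [\Ind \ev_t] \circ I(F,T), \]
where $\Ind \ev_t \colon \Ind C([0,1],B) \to \Ind B$ applies $\ev_t$ pointwise. In each chart this $*$-homomorphism is $\ev_t$ itself. So $t \mapsto (\Ind \ev_t)(b)$ is norm continuous for $b$ in a dense subspace, and hence for all $b$. The maps $\Ind \ev_t$ thus form an equivariant homotopy, and their class is independent of $t$.
\end{proof}

\begin{rmk}\label{comparison}
Let $c_i$ be $\chi_i \circ q$ on $U_i$ and zero elsewhere. Then $c = \sum_i c_i$ is a cutoff function for $\Omega$, and by \eqref{copy} the operator \eqref{patch} acts at $\omega$ as $\sum_h c(\omega h)\, h T_{s(h)} h^{-1}$. This is the operator $\Ind_{\Omega,c}T$ of \cite[Section 6]{Miller23}, so the two functors are equal.
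\end{rmk}

\section{Crossed products and naturality}\label{crossed section}

\subsection{The crossed product correspondence}

No countability is assumed in this subsection. Let $E \colon B \to C$ be an $H$-equivariant correspondence. We write a section $\xi$ as a formal sum of \emph{terms} $(\omega,\xi(\omega))$. We define operations on terms and extend them by summation, with undefined products read as zero. The full crossed product $H \ltimes C$ is the enveloping $\cs$-algebra of $\Gamma_c(H,s^*\C)$, where
\[ (h,c)(k,c') = (hk, (k^{-1} \cdot c)c'), \qquad (h,c)^* = (h^{-1}, h \cdot c^*). \]
It contains $C$ non-degenerately, as the sections on $H^0$.

Evaluation at $\omega$ factors through the fibre of $\Ind B$ at $\rho(\omega)$, and elements of the fibres satisfy
\begin{equation}\label{rules}
\beta(\omega h) = h^{-1} \cdot \beta(\omega), \qquad (g \cdot \beta)(g\omega) = \beta(\omega).
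\end{equation}
We equip $\Gamma_c(\Omega,\sigma^*\E)$ with a right action of $\Gamma_c(H,s^*\C)$, a left action of $\Gamma_c(G,s^*\Ind\B)$ and a $\Gamma_c(H,s^*\C)$-valued form by
\begin{align}
(\omega,e)(h,c) &= (\omega h, (h^{-1} \cdot e)c), \label{right} \\
(g,\beta)(\omega,e) &= (g\omega, \beta(\omega)e), \label{left} \\
\langle (\omega,e), (\omega h,e') \rangle &= (h, \langle h^{-1} \cdot e, e' \rangle). \label{inner}
\end{align}
Terms in different $H$-orbits are orthogonal. We use \eqref{right} and \eqref{left} for any coefficients that can be multiplied.

Each operation sums a continuous section along the fibres of one of the local homeomorphisms $(\omega,h) \mapsto \omega h$, $(g,\omega) \mapsto g\omega$ and $(\omega,h) \mapsto h$. That section has compact support, in the last case by properness. A partition of unity reduces to the case where the map is injective near the support, so the result is again continuous and compactly supported.

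All these sums are finite at each point, so identities may be checked on terms. The products are associative by \eqref{rules}, and the identities $\langle x,yc \rangle = \langle x,y \rangle c$ and $\langle x,y \rangle^* = \langle y,x \rangle$ are read off from \eqref{right} and \eqref{inner}. Moreover $\langle bx,y \rangle = \langle x,b^*y \rangle$, since for $b = (g,\beta)$, $x = (\omega,e)$ and $y = (g\omega h,e')$ both sides equal $(h, \langle h^{-1} \cdot e, \beta(\omega h)^*e' \rangle)$.

For $\Omega = H$, formulas \eqref{right} and \eqref{inner} give the usual Hilbert module $H \ltimes E \cong E \otimes_C (H \ltimes C)$. We compare the general case with this one through \eqref{trivialisation}. For a slice $U$ and a real function $f \in C_c(q(U))$, define maps between $\Gamma_c(H,s^*\E)$ and $\Gamma_c(\Omega,\sigma^*\E)$ by
\[ (t_f\nu)(uh) = f(q(u))\,\nu(h), \qquad (t_f^*\xi)(h) = f(q(u))\,\xi(uh), \]
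where $u \in U$ and $\sigma(u) = r(h)$; both sections are zero elsewhere. Since \eqref{trivialisation} is $H$-equivariant,
\begin{equation}\label{frame}
\langle t_f\nu, \xi \rangle = \langle \nu, t_f^*\xi \rangle, \qquad t_f t_f^* \xi = (f \circ q)^2\, \xi.
\end{equation}

\begin{prop}[The crossed product module]\label{hat}
The form \eqref{inner} completes $\Gamma_c(\Omega,\sigma^*\E)$ to a Hilbert $H \ltimes C$-module $\Omega \ltimes E$. Pointwise multiplication defines a $*$-homomorphism
\[ \cL(\Ind E) \to \cL(\Omega \ltimes E), \qquad R \mapsto \widehat R, \]
which preserves compact operators. Each $t_f$ extends to an adjointable operator $H \ltimes E \to \Omega \ltimes E$.
\end{prop}
\begin{proof}
Given $\xi$, choose finitely many $f_i$ as above with $\sum_i f_i^2 = 1$ on $q(\supp\xi)$. By \eqref{frame},
\[ \langle \xi,\xi \rangle = \sum_i \langle t_{f_i}^*\xi, t_{f_i}^*\xi \rangle. \]
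The right side is positive, and vanishes only if $\xi = 0$. So we may complete.

Let $R \in \cL(\Ind E)$ and $\zeta \in \Ind E$. Evaluating $\langle R\zeta,R\zeta \rangle \leq \lVert R \rVert^2 \langle \zeta,\zeta \rangle$ at $\omega$ shows that $R_\omega \zeta(\omega) = (R\zeta)(\omega)$ defines an operator $R_\omega$ on $E_{\sigma(\omega)}$. It satisfies $R_\omega^* = (R^*)_\omega$ and $R_{\omega h} = h^{-1}R_\omega h$. Put $(\widehat R\xi)(\omega) = R_\omega\xi(\omega)$. This section is continuous because, by Lemma \ref{charts}(1), $\xi$ agrees near any point with an element of $\Ind E$. The map $R \mapsto \widehat R$ respects products and, by \eqref{inner}, adjoints. Writing $\lVert R \rVert^2 - R^*R = Q^*Q$ gives
\[ \lVert R \rVert^2 \langle \xi,\xi \rangle - \langle \widehat R\xi, \widehat R\xi \rangle = \langle \widehat Q\xi, \widehat Q\xi \rangle \geq 0, \]
so $\widehat R$ is bounded. In particular multiplication by $(f \circ q)^2$ is bounded. By \eqref{frame} and the Cauchy--Schwarz inequality, $t_f^*$ and then $t_f$ are bounded.

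Finally, let $\zeta,\zeta' \in \Ind E$ be compactly supported in the same $q(U)$. Both $\widehat{\Theta_{\zeta,\zeta'}}$ and $\Theta_{\zeta|_U,\zeta'|_U}$ send a term $(\omega,e)$ to $(\omega, \zeta(\omega)\langle \zeta'(\omega),e \rangle)$, so they are equal. Such operators $\Theta_{\zeta,\zeta'}$ span a dense subspace of $\cK(\Ind E)$.
\end{proof}

Every section in $\Gamma_c(\Omega,\sigma^*\E)$ is a finite sum of sections compactly supported in slices. One supported in $U$ has the form $u \mapsto e_{\sigma(u)}$, and Cohen factorisation lets us write
\begin{equation}\label{factor}
e = be' = e''c, \qquad b \in B,\quad c \in C,\quad e',e'' \in E.
\end{equation}
After multiplying by a bump function, all the factors have compact support in $\sigma(U)$.

\begin{thm}[The crossed product correspondence]\label{crossed}
Formula \eqref{left} makes $\Omega \ltimes E$ a correspondence from $G \ltimes \Ind B$ to $H \ltimes C$. It is proper if $E$ is proper.
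\end{thm}
\begin{proof}
A section supported on $G^0$ is an element $\beta \in \Ind B$, and it acts by the bounded operator $\widehat\beta$. If $x$ is supported on a bisection, then $x^*x$ is supported on $G^0$, so
\[ \lVert x\xi \rVert^2 = \lVert \langle \xi, x^*x\xi \rangle \rVert \leq \lVert x^*x \rVert_\infty \lVert \xi \rVert^2. \]
Such $x$ span $\Gamma_c(G,s^*\Ind\B)$. We therefore have a $*$-representation by bounded operators, and it extends to $G \ltimes \Ind B$. It is non-degenerate by \eqref{factor}, taking $\beta = \kappa_U^{-1}b$.

If $E$ is proper, then $\Ind B$ acts by compact operators on $\Ind E$ (Lemma \ref{tensor}), hence on $\Omega \ltimes E$ (Proposition \ref{hat}). It generates $G \ltimes \Ind B$ as an ideal, so $\Omega \ltimes E$ is proper.
\end{proof}

\subsection{Naturality}

From now on $\Omega$ is second countable and algebras are separable. For $T \in \cL(E)$, let $H \ltimes T$ be the operator $T \otimes 1$ on $H \ltimes E$. It sends $(h,e)$ to $(h, h^{-1} \cdot T_{r(h)}(h \cdot e))$. Le Gall's descent theorem \cite[Chapitre 7]{LeGall94} says that $[E,T] \mapsto [H \ltimes E, H \ltimes T]$ is a functor $\KK^H \to \KK$, and likewise for $G$.

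\begin{lem}\label{two products}
The products \eqref{left} and \eqref{right} define isomorphisms of correspondences
\begin{align*}
\Phi &\colon (G \ltimes \Ind E) \otimes_{G \ltimes \Ind C} (\Omega \ltimes C) \to \Omega \ltimes E, \\
\Psi &\colon (\Omega \ltimes B) \otimes_{H \ltimes B} (H \ltimes E) \to \Omega \ltimes E.
\end{align*}
For $S \in \cL(\Ind E)$ we have $\Phi\,((G \ltimes S) \otimes 1) = \widehat S\,\Phi$.
\end{lem}
\begin{proof}
We check on terms that $\langle xy,x'y' \rangle = \langle y, \langle x,x' \rangle y' \rangle$. For $\Phi$, take $x = (g,\zeta)$, $x' = (g',\zeta')$, $y = (\omega,c)$ and $y' = (\omega',c')$. Both sides vanish unless $g'\omega' = g\omega h$ for some $h$, and then by \eqref{rules} both equal
\[ \bigl(h, \langle h^{-1} \cdot (\zeta(\omega)c),\ \zeta'(\omega')c' \rangle\bigr). \]
For $\Psi$, both sides vanish unless $x$ and $x'$ lie in the same orbit. So take $x = (\omega,b)$, $x' = (\omega k,b')$, $y = (h,e)$ and $y' = (h',e')$. With $l = h^{-1}kh'$, both sides equal
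\[ \bigl(l, \langle ((kh')^{-1} \cdot b)(l^{-1} \cdot e),\ (h'^{-1} \cdot b')e' \rangle\bigr). \]
Thus $\Phi$ and $\Psi$ are well defined and preserve inner products. They are bimodule maps by associativity. They are onto by \eqref{factor}, where for $\Phi$ we place $\kappa_U^{-1}e''$ on $G^0$ and for $\Psi$ we place $e'$ on $H^0$. Both sides of the last identity send $(g,\zeta) \otimes (\omega,c)$ to $(g\omega, S_{g\omega}\zeta(\omega)c)$.
\end{proof}

\begin{thm}[Naturality]\label{natural}
For every $[E,T] \in \KK^H(B,C)$ the following square commutes in $\KK$.
\[ \begin{tikzcd}[column sep = 7em]
G \ltimes \Ind B \arrow[r, "{G \ltimes \Ind_\Omega [E,T]}"] \arrow[d, "{[\Omega \ltimes B,0]}"'] & G \ltimes \Ind C \arrow[d, "{[\Omega \ltimes C,0]}"] \\
H \ltimes B \arrow[r, "{H \ltimes [E,T]}"'] & H \ltimes C
\end{tikzcd} \]
Hence the maps $\alpha_\Omega(B) = K_*(\Omega \ltimes B)$ form a natural transformation.
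\end{thm}
\begin{proof}
The vertical arrows are defined because identity correspondences are proper, so that Theorem \ref{crossed} applies. Let $S$ be a lift of $T$. Through $\Phi$, the upper route is represented by the cycle $(\Omega \ltimes E, \widehat S)$. We show that, through $\Psi$, this cycle is a Kasparov product of $(\Omega \ltimes B,0)$ and $(H \ltimes E, H \ltimes T)$.

Condition \eqref{positivity} is trivial. It suffices to check \eqref{connection} for $\mu \in \Gamma_c(\Omega,\sigma^*\B)$ supported in a slice $U$. Let $\beta \in (\Ind B)_{q(U)}$ be the element that agrees with $\mu$ on $U$, and choose a real $f \in C_c(q(U))$ equal to $1$ on $q(\supp\mu)$. The operator $\theta_\mu$ sends $(h,e)$ to $(uh, \beta(uh)e)$, where $u \in U$ and $\sigma(u) = r(h)$. So $\theta_\mu = \widehat\beta\, t_f$, and \eqref{copy} gives $\theta_\mu(H \ltimes T) = \widehat{\beta T^U}\, t_f$. Therefore
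\begin{equation}\label{connection identity}
\theta_\mu (H \ltimes T) - \widehat S\,\theta_\mu = (\beta T^U - S\beta)^{\wedge}\; t_f.
\end{equation}
Since $S\beta \equiv T^U\beta \equiv \beta T^U$, this operator is compact by Proposition \ref{hat}. The same argument applies to $T^*$ and $S^*$.
\end{proof}

\end{document}
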